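\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\mad}{mad}

\title{A short proof of a linear bound for recoloring \\ graphs of bounded maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(G)$ be the graph on the proper $k$-colorings of a graph $G$ in which an edge corresponds to changing the color of one vertex. Feghali showed that if $G$ has $n$ vertices and maximum average degree at most $d-\epsilon$, where $d$ is a positive integer and $\epsilon>0$, then $R_k(G)$ has diameter $O(n(\log n)^{d-1})$ for all $k \geq d+1$. We give a short, self-contained proof that the diameter is in fact at most $2dn/\epsilon$. The proof applies to list colorings as well, and it gives a quadratic bound for the $7$-colorings of a planar graph.
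\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. A \emph{$k$-coloring} of a graph $G$ assigns to each vertex a color from $\{1,\dots,k\}$ so that adjacent vertices get different colors. The $k$-colorings of $G$ are the vertices of the \emph{reconfiguration graph} $R_k(G)$, where two of them are joined by an edge when they disagree on a single vertex. A walk in $R_k(G)$ is called a \emph{recoloring sequence}, and each of its steps \emph{recolors} one vertex of $G$.

The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. We call $G$ \emph{$s$-degenerate} if all these subgraphs have minimum degree at most $s$. For an integer $d$, the inequality $\mad(G)<d$ thus makes $G$ a $(d-1)$-degenerate graph.

Much of the work on the diameter of $R_k(G)$ is motivated by a conjecture from Cereceda's thesis \cite{cereceda}.

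\begin{conjecture}\label{conj}
Fix integers $s \geq 0$ and $k \geq s+2$. If $G$ is $s$-degenerate and has $n$ vertices, then the diameter of $R_k(G)$ is $O(n^2)$.
\end{conjecture}

Bousquet and Heinrich \cite{heinrich} proved the bound $O(n^{s+1})$. More is known when $\mad(G) \leq d-\epsilon$ and $k \geq d+1$, with $d$ and $\epsilon>0$ fixed. Here Bousquet and Perarnau \cite{perarnau} obtained a polynomial bound, which Feghali reproved in \cite{feghali19} and then lowered to $O(n(\log n)^{d-1})$ in \cite[Theorem 1]{feghali21}. Recently Zheng and Lu \cite{zheng} replaced the exponent $d-1$ by $\lfloor (d-1)/(k-d) \rfloor$. The last two proofs cut $G$ into $O(\log n)$ independent layers and clear colors from one layer after another, inside an induction on the number of colors.

We give a simpler argument, which needs neither the layers nor this induction, and which also removes the logarithmic factor.

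\begin{theorem}\label{main}
Let $d$ and $k$ be positive integers with $k \geq d+1$, and let $\epsilon>0$. If $G$ is a graph on $n$ vertices with $\mad(G) \leq d-\epsilon$, then the diameter of $R_k(G)$ is at most $2dn/\epsilon$.
\end{theorem}

Theorem \ref{main} implies the main theorem of \cite{feghali21} for all $d$, $k$ and $\epsilon$. The factor $1/\epsilon$ is of the right order for $d=2$, since the $n$-vertex path $P$ has $\mad(P)=2-2/n$ and $R_3(P)$ has diameter $\Omega(n^2)$ \cite{bonamy}.

Planar graphs have maximum average degree below $6$, and triangle-free planar graphs below $4$. For these two classes we therefore get diameter at most $14n$ with $8$ colors and at most $10n$ with $6$ colors, respectively; Dvo\v{r}\'ak and Feghali \cite{dvorak} had proved linear bounds with $10$ and $7$ colors. Because the dependence on $\epsilon$ is explicit, we also get quadratic bounds with $7$ and $5$ colors (Corollary \ref{quadratic}). These are the bounds that Conjecture \ref{conj} predicts for the two classes, which are $5$-degenerate and $3$-degenerate.

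Finally, the list version of the theorem (Corollary \ref{lists}) proves a conjecture of Cambie, Cames van Batenburg and Cranston, as stated in \cite[Conjecture A]{cwy}: lists of size $\lceil \mad(G)+2 \rceil$ guarantee linear diameter. Cranston, Wang and Yu \cite{cwy} recently proved it for $\mad(G) \in (2,3) \cup (3,3.75)$. They also bound the number of recolorings of each individual vertex, whereas we bound only the total.

\section{The proof}

We build a recoloring sequence by adding the vertices of $G$ one at a time. A vertex is added by a known look-ahead argument, which goes back to Bousquet and Perarnau \cite{perarnau}. It is stated as a lemma by Bartier et al.\ \cite[Section 2]{bartier} and is combined with discharging in \cite{bartier, cwy}. We recall its proof.

\begin{lemma}\label{extend}
Let $\alpha$ and $\beta$ be $k$-colorings of a graph $G$, let $v \in V(G)$, and let $q$ be a positive integer with $\deg(v)+q<k$. Consider a recoloring sequence of $G-v$ from the restriction of $\alpha$ to that of $\beta$, in which $m$ steps recolor a neighbor of $v$. By inserting at most $m/q+2$ recolorings of $v$, we can turn it into a recoloring sequence of $G$ from $\alpha$ to $\beta$.
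\end{lemma}

\begin{proof}
Divide these $m$ steps, in order, into $\lceil m/q \rceil$ groups of size at most $q$. Just before the first step of each group, give $v$ a color that is not currently on a neighbor of $v$ and is not assigned by any step of the group. Such a color exists, as at most $\deg(v)+q<k$ colors are excluded, and it keeps the coloring proper throughout the group. At the very end, give $v$ the color $\beta(v)$. In all, $v$ changes color at most $\lceil m/q \rceil+1 \leq m/q+2$ times.
\end{proof}

The new ingredient is the order in which the vertices are added. It comes from the weights in the next lemma. The proof uses two standard devices: we take a largest subsolution, as in Tarski's fixed point theorem \cite{tarski}, and we integrate over level sets, as in Charikar's analysis of the densest subgraph problem \cite{charikar}.

\begin{lemma}\label{weights}
Let $d, \epsilon>0$, and let $G=(V,E)$ be a graph on $n$ vertices with $\mad(G) \leq d-\epsilon$. There is a function $w\colon V \to [0,\infty)$ such that $\sum_{v \in V} w(v) \leq n/\epsilon$ and
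\begin{equation}\label{balance}
d\,w(v) = 1+\sum_{u \in N(v)} \min\{w(u),w(v)\} \qquad \text{for every } v \in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the set of functions $w\colon V \to [0,\infty)$ that satisfy \eqref{balance} with ``$\leq$'' in place of ``$=$''. It is closed and contains the zero function. For $w \in K$, write $W=\sum_{v} w(v)$ and $V_t=\{v \in V: w(v)>t\}$. Then
\[
2\sum_{uv \in E} \min\{w(u),w(v)\} = \int_0^\infty 2|E(G[V_t])|\,\mathrm{d}t \leq (d-\epsilon)\int_0^\infty |V_t|\,\mathrm{d}t = (d-\epsilon)W.
\]
Summing the $n$ inequalities that define $K$ now gives $dW \leq n+(d-\epsilon)W$, that is, $W \leq n/\epsilon$.

So $K$ is compact, and we can choose $w \in K$ with $W$ as large as possible. Suppose that the inequality at some vertex $v$ is strict. It remains true if we increase $w(v)$ slightly, and so do the inequalities at the other vertices, whose right-hand sides cannot decrease. This contradicts the choice of $w$. Hence $w$ satisfies \eqref{balance}.
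\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w$ from Lemma \ref{weights}. List the vertices of $G$ as $v_1,\dots,v_n$ so that the weights $w_i=w(v_i)$ satisfy $w_1 \geq \dots \geq w_n$, and write $i \sim j$ when $v_i$ and $v_j$ are adjacent. Put
\[
q_i = d-|\{j : j<i,\ j \sim i\}|.
\]
In equation \eqref{balance} for $v_i$, each earlier neighbor contributes $w_i$ to the sum and each later neighbor $v_j$ contributes $w_j$. The equation therefore reads
\begin{equation}\label{price}
q_iw_i = 1+\sum_{j>i,\ j \sim i} w_j.
\end{equation}
In particular, the integer $q_i$ is positive.

Let $\alpha$ and $\beta$ be $k$-colorings of $G$. Start with the empty sequence on the graph with no vertices. For $i=1,\dots,n$ in turn, apply Lemma \ref{extend} to $G[\{v_1,\dots,v_i\}]$ and the restrictions of $\alpha$ and $\beta$, with $v=v_i$ and $q=q_i$. This is allowed because $v_i$ has degree $d-q_i$ in that graph and $d<k$. We end with a recoloring sequence of $G$ from $\alpha$ to $\beta$. Let $r_i$ be the number of its steps that recolor $v_i$. All of them were inserted when $v_i$ was added, so
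\[
r_i \leq 2+\frac{1}{q_i}\sum_{j<i,\ j \sim i} r_j.
\]
Multiply this by $q_iw_i$ and use \eqref{price} on the left to get
\[
r_i+\sum_{j>i,\ j \sim i} r_iw_j \leq 2q_iw_i+\sum_{j<i,\ j \sim i} r_jw_i.
\]
Now sum over $i$. Every edge $v_av_b$ with $a<b$ contributes $r_aw_b$ once to each side, so these terms cancel. The length of the sequence is thus
\[
\sum_{i=1}^n r_i \leq 2\sum_{i=1}^n q_iw_i \leq 2d\sum_{i=1}^n w_i \leq \frac{2dn}{\epsilon}. \qedhere
\]
\end{proof}

We close with the two consequences announced in the introduction.

\begin{corollary}\label{quadratic}
Let $d$ and $k$ be positive integers with $k \geq d+1$. If $G$ has $n$ vertices and $\mad(G)<d$, then the diameter of $R_k(G)$ is at most $2dn^2$. In particular, if $G$ is planar then $R_7(G)$ has diameter at most $12n^2$, and if $G$ is also triangle-free then $R_5(G)$ has diameter at most $8n^2$.
\end{corollary}

\begin{proof}
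The number $d-\mad(G)$ is a positive fraction with denominator at most $n$, so Theorem \ref{main} applies with $\epsilon=1/n$. For the planar statements, take $d=6$ and $d=4$.
\end{proof}

Given a list $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a proper coloring in which every vertex has a color from its own list.

\begin{corollary}\label{lists}
Let $d$, $\epsilon$ and $G$ be as in Theorem \ref{main}, and suppose that $|L(v)| \geq d+1$ for every vertex $v$. Then any two $L$-colorings of $G$ are joined by a recoloring sequence of length at most $2dn/\epsilon$ that consists of $L$-colorings. In particular, lists of size $\lceil \mad(G)+2 \rceil$ give length at most $2\lceil \mad(G)+1 \rceil n$.
\end{corollary}

\begin{proof}
Apart from the final colors $\beta(v)$, the proof of Theorem \ref{main} chooses colors only in the group steps of Lemma \ref{extend}. Each such choice has to avoid at most $d$ colors, so it can be made from $L(v)$. For the last statement, take $d=\lceil \mad(G)+1 \rceil$ and $\epsilon=1$.
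\end{proof}

\end{document}
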